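\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted inequalities for rough singular integrals]{The kernels for which rough singular integrals satisfy weighted Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the kernels $\Omega$ for which the rough singular integral $T_\Omega$ satisfies the Sobolev inequality with every Muckenhoupt--Wheeden weight, for all $d\ge2$ and $1\le p<d$. For $p>1$ the condition is that $\Omega\in B^{-1-\varepsilon}_{\infty,\infty}(\Sp)$ for all $\varepsilon>0$. For the strong inequality at $p=1$ it is that $\Omega\in B^{-1}_{r,d/(d-1)}(\Sp)$ for all $r<\infty$. We also treat smaller weight classes, and we characterize the kernels for which the classical $A_p$ estimates hold. As a consequence, every $T_\Omega$ with an integrable mean-zero kernel satisfies the Gagliardo--Nirenberg--Sobolev inequality, in every dimension and including $p=1$. In the plane we characterize the unweighted endpoint inequality as well.
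\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $1\le p<d$, $p^*=\frac{pd}{d-p}$ and $d'=1^*=\frac d{d-1}$. The weighted Sobolev inequality
\begin{equation}\label{sob}
\|wf\|_{L^{p^*}}\le C\|w\nabla f\|_{L^p},\qquad f\in C_c^\infty(\R^d),
\end{equation}
holds for every weight in the class $A_{p,p^*}$ of Muckenhoupt and Wheeden \cite{MW74}. Here $w\in A_{p,t}$ means that
\[
\sup_Q\av{w}_{t,Q}\av{w^{-1}}_{p',Q}<\infty,\qquad
\av{g}_{r,Q}=\Big(\frac1{|Q|}\int_Q|g|^r\Big)^{1/r},
\]
with the supremum over cubes. For $p>1$, \eqref{sob} follows from the bound $|f|\le c\,I_1(|\nabla f|)$, where $I_1$ is the Riesz potential. For $p=1$ this bound gives a weak-type estimate, which is upgraded by truncating $f$.

We ask when $f$ may be replaced on the left of \eqref{sob} by
\[
T_\Omega f(x)=\mathrm{p.v.}\int_{\R^d}\frac{\Omega(y')}{|y|^d}f(x-y)\,dy,\qquad y'=y/|y|.
\]
We allow $\Omega$ to be any distribution on $\Sp$ of mean zero. The definition is then $T_\Omega f(x)=\av{\Omega,u_x}$, where $u_x$ is the smooth function
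\[
u_x(\theta)=\int_0^\infty\big(f(x-\tau\theta)-f(x)\mathbf 1_{(0,1)}(\tau)\big)\frac{d\tau}\tau .
\]

Hoang, Moen and P\'erez \cite{HMP} obtained weighted Sobolev inequalities for $T_\Omega$ from the estimate
\begin{equation}\label{ptwise}
|T_\Omega f|\le C\,I_1(|\nabla f|),
\end{equation}
which they proved for $\Omega\in L^{d,\infty}(\Sp)$. Kernels in $L^\kappa$, $1<\kappa<d$, were treated with sparse potentials in \cite{HMP2,CMM}. Moen and P\'erez \cite{MP} then showed that an integrable kernel satisfies \eqref{ptwise} exactly when it is the divergence of a bounded field on the sphere. In the plane this covers every mean-zero $\Omega\in L^1$, although such a $T_\Omega$ may be unbounded on every $L^p$.

The pointwise method leaves three questions. It does not say which kernels satisfy the norm inequalities themselves. It does not reach all integrable kernels when $d\ge3$. At $p=1$ it gives only the weak type, because truncation does not commute with $T_\Omega$.

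\subsection*{Main results}
We answer the first question for the classes $A_{p,t}$, and the answer settles the other two. Let $B^\alpha_{r,u}$ denote the Besov spaces on $\Sp$ (see Section~\ref{prelim}). In the next two theorems, $\rho=\infty$ corresponds to the full class $A_{p,p^*}$, and finite values of $\rho$ correspond to smaller classes.

\begin{theorem}\label{thmp}
Let $1<p<d$, $p^*<\rho\le\infty$ and $\frac1t=\frac1{p^*}-\frac1\rho$. The following are equivalent:
\begin{enumerate}
\item for every $w\in A_{p,t}$ there is a constant $C$ such that
\begin{equation}\label{main}
\|w\,T_\Omega f\|_{L^{p^*}}\le C\|w\nabla f\|_{L^p},\qquad f\in C_c^\infty(\R^d);
\end{equation}
\item $\Omega\in B^{-1-\varepsilon}_{\rho,\infty}$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Our main result is the endpoint case. Here no smoothness may be lost, and the second Besov index is determined exactly.

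\begin{theorem}\label{thm1}
Let $d'<\rho\le\infty$ and $\frac1t=\frac1{d'}-\frac1\rho$. The following are equivalent:
\begin{enumerate}
\item for every $w\in A_{1,t}$ there is a constant $C$ such that
\[
\|w\,T_\Omega f\|_{L^{d'}}\le C\|w\nabla f\|_{L^1},\qquad f\in C_c^\infty(\R^d);
\]
\item $\Omega\in B^{-1}_{r,d'}$ for every $r<\rho$.
\end{enumerate}
For the single weight $w=1$, the inequality holds if $\Omega\in B^{-1}_{r,d'}$ for some $r>d'$, and only if $\Omega\in B^{-1}_{d',d'}$.
\end{theorem}

The first consequence is that the Sobolev bounds found in the plane in \cite{MP} hold in every dimension, with the strong type at $p=1$.

\begin{corollary}\label{corL1}
Let $\Omega$ be an integrable function or a finite measure on $\Sp$, of mean zero and total variation $\|\Omega\|$. For $1\le p<d$,
\[
\|T_\Omega f\|_{L^{p^*}}\le C_{d,p}\|\Omega\|\,\|\nabla f\|_{L^p},\qquad f\in C_c^\infty(\R^d).
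\]
\end{corollary}

The second is the exact range of the classes $A_{p,t}$ for kernels in a Lebesgue space.

\begin{corollary}\label{corLk}
Let $1\le p<d$, $p^*<\rho\le\infty$, $\frac1t=\frac1{p^*}-\frac1\rho$ and $1\le\kappa\le\infty$. Then \eqref{main} holds for every mean-zero $\Omega\in L^\kappa(\Sp)$ and every $w\in A_{p,t}$ if and only if $\frac1\rho\ge\frac1\kappa-\frac1{d-1}$.
\end{corollary}

\begin{remark}
The pointwise bound is not necessary for the weighted inequalities. For $d\ge3$ and $e\in\Sp$, subtract its mean from $|\theta-e|^{-1}\log(4/|\theta-e|)$. The resulting kernel lies in $L^\kappa$ for every $\kappa<d-1$. By \eqref{bern} below, it satisfies condition (2) of both theorems with $\rho=\infty$. Its integral over a small cap of radius $\delta$ about $e$ is comparable to $\delta^{d-2}\log(1/\delta)$, so \eqref{ptwise} fails by the geometric criterion of \cite{MP}.
\end{remark}

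The same question can be asked without the gradient. Duoandikoetxea and Rubio de Francia \cite{DR} proved that $T_\Omega$ is bounded on $L^p(\omega)$ for $\omega\in A_p$ when $\Omega\in L^\infty$. Watson \cite{Wat} and Duoandikoetxea \cite{Duo} obtained the class $A_{p/\rho'}$ when $\Omega\in L^\rho$. The next theorem identifies all kernels for which these conclusions hold.

\begin{theorem}\label{thm0}
Let $1<\rho\le\infty$ and $\rho'<p<\infty$. Then $T_\Omega$ is bounded on $L^p(\omega)$ for every $\omega\in A_{p/\rho'}$ if and only if $\Omega\in B^{-\varepsilon}_{\rho,\infty}$ for every $\varepsilon>0$.
\end{theorem}

For $d=2$ we can also characterize the unweighted endpoint inequality. If $\Omega=\sum_{n\ne0}c_ne^{in\theta}$, the Fourier multiplier of $T_\Omega$ is homogeneous of degree zero, and on the circle it equals
\[
m=2\pi\sum_{n\ne0}(-i)^{|n|}|n|^{-1}c_ne^{in\theta}.
\]

\begin{theorem}\label{thmplane}
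For $d=2$, the inequality $\|T_\Omega f\|_{L^2}\le C\|\nabla f\|_{L^1}$ holds if and only if $m\in L^2(\mathbb S^1)$ and
\begin{equation}\label{logpot}
\sup_{e\in\mathbb S^1}\int_{\mathbb S^1}|m(\xi)|^2\log\frac1{|\xi\cdot e|}\,d\xi<\infty .
\end{equation}
\end{theorem}

For $d\ge3$ we do not close the gap between $r>d'$ and $r=d'$ in the unweighted part of Theorem~\ref{thm1}. We also make no claim about maximal truncations.

Several of our tools come from earlier work. Writing $\Omega$ as a divergence, as in \cite{MP}, turns $T_\Omega$ into a rough fractional integral of $\nabla f$; such operators were studied in \cite{MW71,DL}. For $p>1$ we interpolate with a Fourier decay estimate in the manner of \cite{DR}. For $p=1$ we cut level sets into pieces by the boxing method \cite{Gus}, which is also the basis of the atomic decomposition of $BV$ in \cite{SSS}. Corollary~\ref{corL1} has smoothness to spare, and it could also be deduced from Kolyada's embedding theorem \cite{Kol}.

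The new estimate is Lemma~\ref{atom}, which loses no smoothness. The gradient of an indicator function can have size one in $L^1$ at every high frequency, so Young's inequality cannot sum the frequencies. We gain a factor from two features of a homogeneous kernel. Its Fourier transform near a given direction depends only on a thin equatorial band of $\Omega$, and it varies slowly along rays.

\subsection*{Organization}
Section~\ref{prelim} contains the facts about weights and Besov spaces that we use, and the decomposition of the kernel. Section~\ref{proofs} proves Theorems~\ref{thmp}, \ref{thm1} and~\ref{thm0} and the corollaries. Section~\ref{plane} proves Theorem~\ref{thmplane}.

\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ for $A\le CB$. The constant may depend on $d$, the exponents and the weight. The letter $c$ denotes a positive constant that may change from line to line. We let $M$ be the Hardy--Littlewood maximal operator over cubes and put $M_rg=M(|g|^r)^{1/r}$.

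\subsection{Weights}
The condition $w\in A_{p,t}$ is equivalent to $w^t\in A_{1+t/p'}$. By the reverse H\"older inequality there are then $t_1>t$ and $t_2>p'$ (with $t_2=\infty$ if $p=1$) such that
\begin{equation}\label{RH}
\av{w}_{t_1,Q}\av{w^{-1}}_{t_2,Q}\lesssim1\qquad\text{for all cubes }Q.
\end{equation}
If $U_1,U_2\in A_1$, the definition shows that $U_1^{1/t}U_2^{-1/p'}\in A_{p,t}$. Finally, if $Mh<\infty$ almost everywhere and $0<\gamma<1$, then $(1+Mh)^\gamma\in A_1$ by the theorem of Coifman and Rochberg \cite{CR}.

\subsection{Besov spaces on the sphere}
Fix a nonnegative $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{l\in\mathbb Z}\varphi(2^{-l}\tau)=1$ for $\tau>0$. For $j\ge0$, let $P_j$ multiply spherical harmonics of degree $n$ by $\varphi(2^{-j}n)$. Put $\Omega_j=P_j\Omega$, so that $\Omega=\sum_j\Omega_j$, and define
\[
\|\Omega\|_{B^\alpha_{r,u}}=\big\|\big(2^{j\alpha}\|\Omega_j\|_{r}\big)_{j\ge0}\big\|_{\ell^u}.
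\]
Define $\widetilde P_j$ in the same way from a cutoff in $C_c^\infty((\frac14,4))$ that equals $1$ on $[\frac12,2]$. Then $\widetilde P_j\Omega_j=\Omega_j$.

We use the standard kernel estimates for these operators and Bernstein's inequalities; see \cite{DX}. For $1\le r\le u\le\infty$ they give
\begin{equation}\label{bern}
\|P_j\|_{L^r\to L^u}\simeq\|\widetilde P_j\|_{L^r\to L^u}\simeq2^{j(d-1)(\frac1r-\frac1u)},
\end{equation}
and $P_jg$ has derivatives of order $k$ with $L^r$ norm $\lesssim2^{jk}\|g\|_r$. The upper bound in \eqref{bern} with $r=1$ also applies to measures. If
\[
G=\widetilde P_jg,\qquad W=\Delta_{\Sp}^{-1}G,\qquad V=\nabla_{\Sp}W,
\]
the same estimates give
\begin{equation}\label{GVW}
\|G\|_r+2^j\|V\|_r+4^j\|W\|_r\lesssim\|g\|_r,\qquad1\le r\le\infty .
\end{equation}

\subsection{Dyadic pieces of the kernel}
A \emph{shell function with profile} $g$ is a function $k(y)=g(y')\zeta(|y|)$ with $\zeta\in C_c^\infty((\frac12,2))$. Only finitely many $\zeta$ will occur. In polar coordinates,
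\begin{equation}\label{shellFT}
\hat k(\eta)=\int_{\Sp}g(\theta)h(\eta\cdot\theta)\,d\theta
\end{equation}
for a Schwartz function $h$ on $\R$. An equatorial band of width $\delta$ has measure $O(\delta)$, so H\"older's inequality gives
\begin{equation}\label{decay}
|\hat k(\eta)|\lesssim(1+|\eta|)^{-1/r'}\|g\|_r .
\end{equation}

For $G,V,W$ as above, set
\[
\sigma_G=\frac{G(y')\varphi(|y|)}{|y|^{d}},\qquad
k_G=\frac{V(y')\varphi(|y|)}{|y|^{d-1}},\qquad
n_G=\frac{W(y')\varphi(|y|)}{|y|^{d-2}} .
\]
Since $V$ is tangential, differentiation in polar coordinates yields
\begin{equation}\label{ident}
\sigma_G=\Div k_G,\qquad k_G=\nabla n_G+y'e_1,\qquad\sigma_G=\Delta n_G+e_2,
\end{equation}
where $e_1$ and $e_2$ are shell functions with profile $W$.

Write $k^R=R^{-d}k(\cdot/R)$ and $\sigma_{j,l}=(\sigma_{\Omega_j})^{2^l}$. For $f\in C_c^\infty(\R^d)$ we have, pointwise,
\begin{equation}\label{decomp}
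T_\Omega f=\sum_{j\ge0}T_{\Omega_j}f,\qquad
T_{\Omega_j}f=\sum_{l\in\mathbb Z}\sigma_{j,l}*f,\qquad
\sigma_{j,l}*f=2^l(k_{\Omega_j})^{2^l}*\nabla f .
\end{equation}

\section{Proofs of Theorems~\ref{thmp}, \ref{thm1} and \ref{thm0}}\label{proofs}

\subsection{Necessity}
We test the inequalities on a single bump function, with a weight adapted to $\Omega$. Fix an even $\Phi\in C_c^\infty(B(0,\frac18))$ with integral one. Let $\Phi_m=2^{md}\Phi(2^m\cdot)$ and $A=\{\frac14<|y|<4\}$. Let $K$ be the distribution $\Omega(y')|y|^{-d}$ on $\R^d\setminus\{0\}$. By homogeneity,
\begin{equation}\label{homog}
T_\Omega\Phi(2^my)=2^{-md}K*\Phi_m(y),\qquad y\in A,\ m\ge0 .
\end{equation}
Given $1\le r<\infty$, put $\beta_m=\|K*\Phi_m\|_{L^r(A)}$.

\begin{lemma}\label{recover}
We have $\|\Omega_j\|_r\lesssim\sum_{m\ge j}4^{j-m}\beta_m$.
\end{lemma}

\begin{proof}
Let $g\in C^\infty(\Sp)$ with $\|g\|_{r'}\le1$, and put $H(y)=P_jg(y')\varphi(|y|)$. Then $\av{K,H}=(\log2)\av{\Omega_j,g}$, $\|H\|_{r'}\lesssim1$ and $\|\nabla^2H\|_{r'}\lesssim4^j$. Telescoping $\Phi_m*\Phi_m*H$ gives
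\[
\av{K,H}=\av{K*\Phi_j,\Phi_j*H}+\sum_{m\ge j}\big\langle K*(\Phi_{m+1}+\Phi_m),\,(\Phi_{m+1}-\Phi_m)*H\big\rangle .
\]
In each pairing the second function is supported in $A$. The moments of $\Phi_{m+1}-\Phi_m$ of order $0$ and $1$ vanish, so $\|(\Phi_{m+1}-\Phi_m)*H\|_{r'}\lesssim4^{j-m}$. The lemma follows from H\"older's inequality.
\end{proof}

\begin{proposition}\label{nec}
Let $s\in\{0,1\}$, $1\le p<\infty$, $\frac1q=\frac1p-\frac sd>0$, $q<\rho\le\infty$ and $\frac1t=\frac1q-\frac1\rho$. Suppose that $wT_\Omega\Phi\in L^q$ for every $w\in A_{p,t}$. Then $\Omega\in B^{-s-\varepsilon/p'}_{r,q}$ whenever $q<r<\rho$ and $0<\varepsilon<1$.
\end{proposition}

\begin{proof}
Define $t_1>t$ by $\frac1q=\frac1r+\frac1{t_1}$. Let $h_m=\beta_m^{-r}|K*\Phi_m|^r\mathbf 1_A$, with $h_m=0$ if $\beta_m=0$. Then
\[
\int h_m\le1,\qquad\|h_m^{1/t_1}\,K*\Phi_m\|_{L^q(A)}=\beta_m .
\]
The function $h=\sum_{m\ge0}h_m(2^{-m}\cdot)$ is locally bounded, and $\int_{B(0,L)}h\lesssim L^d$ for all $L$. Hence $Mh$ is finite. Since $|x|^{\varepsilon-d}\in A_1$, the weight
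\[
w(x)=(1+Mh(x))^{1/t_1}|x|^{(d-\varepsilon)/p'}
\]
belongs to $A_{p,t}$. By \eqref{homog},
\[
\|wT_\Omega\Phi\|_{L^q(2^mA)}\gtrsim2^{m(\frac{d-\varepsilon}{p'}-d+\frac dq)}\beta_m=2^{-m(s+\varepsilon/p')}\beta_m .
\]
The annuli $2^mA$ have bounded overlap, so the sequence on the right lies in $\ell^q$. As $s+\varepsilon/p'<2$, Lemma~\ref{recover} completes the proof.
\end{proof}

Every $w\in A_{p,t}$ is locally in $L^p$, so the weighted inequalities imply the hypothesis of Proposition~\ref{nec}.

With $p=s=1$ we obtain (1)$\Rightarrow$(2) in Theorem~\ref{thm1}. For the unweighted inequality, take $r=d'$. Then \eqref{homog} and $T_\Omega\Phi\in L^{d'}$ give $(2^{-m}\beta_m)\in\ell^{d'}$, so $\Omega\in B^{-1}_{d',d'}$.

For $p>1$, \eqref{bern} gives $\|\Omega_j\|_\rho\lesssim2^{j(d-1)(1/r-1/\rho)}\|\Omega_j\|_r$. Letting $r\to\rho$ and $\varepsilon\to0$, we find that $\Omega\in B^{-s-\varepsilon}_{\rho,\infty}$ for every $\varepsilon>0$. With $s=1$ this is (1)$\Rightarrow$(2) in Theorem~\ref{thmp}.

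For Theorem~\ref{thm0} we use $s=0$ and duality. The transpose of $T_\Omega$ has kernel $\Omega(-\theta)$. Moreover, $\omega\in A_{p/\rho'}$ if and only if $\omega^{-1/p}\in A_{p',t}$ with $\frac1t=\frac1{p'}-\frac1\rho$. So Proposition~\ref{nec} applies to the transpose, with $p'$ in place of $p$.

\subsection{Sufficiency for $p>1$}

\begin{proof}[Proof of Theorem~\ref{thmp}]
Assume (2), and put $b_j=2^{-j}\|\Omega_j\|_\rho$ and $k_j=k_{\Omega_j}$. By \eqref{GVW}, convolution with $k_j$ maps $L^1$ to $L^\rho$ with norm $\lesssim b_j$. By \eqref{GVW}, \eqref{decay} and \eqref{ident},
\[
|\hat k_j(\eta)|\lesssim b_j\min\{(1+|\eta|)^{-1/\rho'},\,2^{-j}(1+|\eta|)\}\lesssim2^{-cj}b_j .
\]
Interpolate the two bounds, giving the $L^2$ bound a small exponent, and then rescale and apply H\"older's inequality. For any $u>1$ and $1\le v<\rho$ we obtain $c>0$ such that
\[
\av{\sigma_{j,l}*f}_{v,Q}\lesssim2^{-cj}b_j\,\ell(Q)\av{\nabla f}_{u,5Q}\qquad\text{when }\ell(Q)=2^l .
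\]
By (2), $\sum_j2^{-cj}b_j<\infty$.

Let $w\in A_{p,t}$, with $t_1,t_2$ as in \eqref{RH}, and write $q=p^*$. Choose $p_1<p$ close to $p$ and $q_1>q$ close to $q$, so that
\[
\frac1u:=\frac1{p_1}+\frac1{t_2}<1,\qquad\frac1v:=\frac1{q_1}-\frac1{t_1}>\frac1\rho .
\]
For $g\ge0$ we sum over all dyadic cubes and use H\"older's inequality with \eqref{RH}:
\begin{align*}
\int|T_\Omega f|\,g
&\lesssim\sum_Q\ell(Q)|Q|\av{\nabla f}_{u,5Q}\av g_{v',Q}\\
&\lesssim\sum_Q\ell(Q)|Q|\av{w\nabla f}_{p_1,5Q}\av{g/w}_{q_1',Q}\\
&\lesssim\int I_1\big(M_{p_1}(w\nabla f)\big)\,M_{q_1'}(g/w).
\end{align*}
The last step uses $\sum_{Q\ni x,y}\ell(Q)^{1-d}\lesssim|x-y|^{1-d}$. By the Hardy--Littlewood--Sobolev inequality and the maximal theorem, the last integral is $\lesssim\|w\nabla f\|_p\|g/w\|_{q'}$. Duality gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0}]
We use the following result of \cite{DR,Wat,Duo}. If $g\in L^\rho(\Sp)$ has mean zero, $\rho'<p<\infty$ and $\omega\in A_{p/\rho'}$, then $T_g$ has norm $\lesssim\|g\|_\rho$ on $L^p(\omega)$. Without a weight, this bound holds for all $1<p<\infty$ \cite{CZ}.

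By \eqref{GVW}, \eqref{decay} and \eqref{ident}, the multiplier of $T_{\Omega_j}$ is bounded by a constant times
\[
\|\Omega_j\|_\rho\sum_l\min\{|2^l\xi|^{-1/\rho'},\,2^{-j}|2^l\xi|\}\lesssim2^{-cj}\|\Omega_j\|_\rho .
\]
Interpolation gives $\|T_{\Omega_j}\|_{L^p\to L^p}\lesssim2^{-cj}\|\Omega_j\|_\rho$.

If $\omega\in A_{p/\rho'}$, then $\omega^{1+\delta}\in A_{p/\rho'}$ for some $\delta>0$. Interpolation with change of measure \cite{SW} between $\omega^{1+\delta}$ and $1$ shows that $T_{\Omega_j}$ has norm $\lesssim2^{-cj}\|\Omega_j\|_\rho$ on $L^p(\omega)$, for some $c=c(\omega)>0$. These norms are summable under the hypothesis on $\Omega$.
\end{proof}

\subsection{Two estimates for the endpoint}
The first lemma improves \eqref{decay} on average over a ball.

\begin{lemma}\label{ball}
Let $k$ be a shell function with bounded profile $g$. Let $R\ge1$, $\eta_0\in\R^d$ and $\lambda=R+|\eta_0|$. Then
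\[
\int_{B(\eta_0,R)}|\hat k|^2\lesssim(R/\lambda)^{3/2}\|g\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_\infty=1$. If $|\eta_0|\le10R$, the claim follows from Plancherel's theorem. Otherwise put $b=(R/\lambda)^{1/2}$ and split $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to the band $|\theta\cdot\eta_0|\le4b|\eta_0|$. Split $k=k_1+k_2$ accordingly.

For $\eta\in B(\eta_0,R)$ and $\theta$ outside the band we have $|\eta\cdot\theta|\ge(R\lambda)^{1/2}$. By \eqref{shellFT}, $|\hat k_2(\eta)|^2\lesssim(R\lambda)^{-d}$, which gives an acceptable contribution.

The function $\eta\cdot\nabla\hat k_1$ is the Fourier transform of $-\Div(yk_1)$. This is again a shell function with profile $g_1$, because only the radial factor is differentiated. Apply the one-dimensional Sobolev inequality on each ray, and then Plancherel's theorem:
\[
\int_{\Sp}\sup_{\lambda/2\le\tau\le2\lambda}|\hat k_1(\tau\theta)|^2\,d\theta
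\lesssim\lambda^{-d}\int_{\R^d}\big(|\hat k_1|^2+|\eta\cdot\nabla\hat k_1|^2\big)
\lesssim\lambda^{-d}\|g_1\|_2^2\lesssim\lambda^{-d}b .
\]
The ball lies in a spherical shell of thickness $2R$ inside $\{\lambda/2\le|\eta|\le2\lambda\}$. Hence $\int_{B(\eta_0,R)}|\hat k_1|^2\lesssim R\lambda^{d-1}\lambda^{-d}b=(R/\lambda)^{3/2}$.
\end{proof}

For $a\in BV(\R^d)$ we write $\|\nabla a\|$ for the total variation.

\begin{lemma}\label{atom}
Let $1\le u<r<\infty$, and let $\vartheta>0$ be small enough in terms of $u$ and $r$. Suppose that $a\in BV$ is supported in a cube of side $7$ and that $|a|\le1$. Then, for $j\ge0$, $R\ge1$ and $G=\widetilde P_jg$,
\[
R^{d-1-d/u}\|\sigma_G^R*a\|_u\lesssim2^{-j}\|g\|_r\,\min\Big\{\frac{2^j}R,\frac R{2^j}\Big\}^{\vartheta/2}\|\nabla a\|^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Call the left side $N_u$. The convolution is supported in a ball of radius $O(R)$, so $N_u\lesssim N_v$ whenever $u\le v$. Also,
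\[
\|a\|_2^2\le\|a\|_1\lesssim\min\{1,\|\nabla a\|\}.
\]
If $2^j\le R$, Young's inequality gives $N_r\lesssim R^{-1}\|g\|_r\|a\|_1$, and the lemma follows.

Suppose now that $\delta=R/2^j<1$. Since $\sigma_G^R*a=R\,k_G^R*\nabla a$, Young's inequality and \eqref{GVW} give
\begin{equation}\label{young}
N_{r_0}\lesssim2^{-j}\|g\|_{r_0}\|\nabla a\|,\qquad1\le r_0<\infty .
\end{equation}
We claim that
\begin{equation}\label{gain}
N_2\lesssim2^{-j}\delta^{1/4}\|g\|_\infty\|\nabla a\|^{1/2}.
\end{equation}

To prove this, assume $\|g\|_\infty=1$. Tile frequency space by unit cubes $J$ with centers $\xi_J$, and put $\mu_J=1+|\xi_J|$. Apply Lemma~\ref{ball} to $\sigma_G$ on a ball of radius $\sqrt d\,R$ containing $RJ$. Apply it also to $n_G$ and $e_2$ in the last identity of \eqref{ident}; their profile $W$ satisfies $\|W\|_\infty\lesssim4^{-j}$. The two resulting bounds give
\begin{equation}\label{kernelJ}
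\int_J|\hat\sigma_G(R\xi)|^2\,d\xi\lesssim R^{-d}\mu_J^{-3/2}\min\{1,\delta\mu_J\}^4 .
\end{equation}

Next, $\|a(\cdot+h)-a\|_2^2\le2|h|\,\|\nabla a\|$. Averaging over $|h|\le1/\mu$ shows that $\int_{|\xi|\ge\mu}|\hat a|^2\lesssim\|\nabla a\|/\mu$. Since $a$ is supported in a cube of fixed size,
\[
\sup_J|\hat a|^2\lesssim\int|\hat a(\xi)|^2(1+|\xi-\xi_J|)^{-2d}\,d\xi .
\]
Sum over the cubes with $\mu\le\mu_J<2\mu$, where $\mu\ge1$. The region $|\xi|\ge\mu/4$ contributes $O(\|\nabla a\|/\mu)$, and its complement contributes $O(\mu^{-d}\|a\|_2^2)$. Therefore
\begin{equation}\label{atomJ}
\sum_{\mu\le\mu_J<2\mu}\sup_J|\hat a|^2\lesssim\|\nabla a\|/\mu .
\end{equation}
By Plancherel's theorem, \eqref{kernelJ} and \eqref{atomJ},
\[
\|\sigma_G^R*a\|_2^2\lesssim R^{-d}\|\nabla a\|\sum_{\mu=1,2,4,\dots}\mu^{-5/2}\min\{1,\delta\mu\}^4\lesssim R^{-d}\delta^{5/2}\|\nabla a\| .
\]
Multiplying by $R^{d-2}$ and using $\delta/R=2^{-j}$ proves \eqref{gain}.

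Finally, apply the Riesz--Thorin theorem to the linear map $g\mapsto\sigma^R_{\widetilde P_jg}*a$. Use \eqref{gain} with exponent $2\vartheta$, and \eqref{young} with exponent $1-2\vartheta$ and $r_0=(1-2\vartheta)r$. This gives the asserted bound for $N_v$, where $\frac1v=\frac1r+\vartheta$. For small $\vartheta$ we have $r_0\ge1$ and $v\ge u$.
\end{proof}

\subsection{Sufficiency for $p=1$}

\begin{proposition}\label{suff}
Let $d'<t_1<\infty$, $\frac1u=\frac1{d'}-\frac1{t_1}$ and $u<r<\infty$. If $w\in A_{1,t_1}$, then
\[
\|wT_\Omega f\|_{d'}\lesssim\|\Omega\|_{B^{-1}_{r,d'}}\|w\nabla f\|_1 .
\]
\end{proposition}

This completes the proof of Theorem~\ref{thm1}. Indeed, if $w\in A_{1,t}$, then \eqref{RH} provides $t_1>t$. Thus $u<\rho$, and we may choose $r\in(u,\rho)$. If $w=1$, we may take $t_1$ arbitrarily large, and any $r>d'$ is allowed.

\begin{proof}
Replacing $w$ by the equivalent weight $M_{t_1}w$, we may assume that
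\begin{equation}\label{A1}
\av w_{t_1,Q}\lesssim w(x)\qquad\text{for every cube $Q$ and every }x\in Q .
\end{equation}
Put $b_j=2^{-j}\|\Omega_j\|_r$ and normalize $\|(b_j)\|_{\ell^{d'}}=1$. Fix $\vartheta\le1/d$ for which Lemma~\ref{atom} holds. By \eqref{decomp}, $|T_\Omega f|$ is bounded by the sublinear expression
\[
\mathcal Gf=\sum_{j,l}|\sigma_{j,l}*f| .
\]

\emph{Reduction to one cube.} We may assume that $f$ is real. Write $f=\int_0^\infty(\mathbf 1_{\{f>\lambda\}}-\mathbf 1_{\{f<-\lambda\}})\,d\lambda$. By Minkowski's inequality, Sard's theorem and the coarea formula, it suffices to prove
\[
\|w\,\mathcal G\mathbf 1_E\|_{d'}\lesssim\int_{\partial E}w\,d\mathcal H^{d-1}
\]
for bounded open sets $E$ with smooth boundary.

The maximal dyadic cubes $Q$ with $|E\cap Q|>2^{-d-1}|Q|$ are disjoint and cover $E$. By maximality, each satisfies $|E\cap Q|\le|Q|/2$. It is therefore enough to show, for each such cube, that
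\begin{equation}\label{goal}
\|w\,\mathcal Ga\|_{d'}\lesssim X,\qquad\text{where}\quad a=\mathbf 1_{E\cap Q},\quad X=\int_{\partial E\cap Q^\circ}w\,d\mathcal H^{d-1}.
\end{equation}
After a dyadic dilation, $\ell(Q)=1$. The relative isoperimetric inequality gives $P:=\mathcal H^{d-1}(\partial E\cap Q^\circ)\gtrsim1$. With $w_Q=\inf_Qw$ it follows that
\begin{equation}\label{PX}
\|\nabla a\|\lesssim P,\qquad w_Q\lesssim w_QP\le X .
\end{equation}

\emph{Large scales.} Let $l\ge0$. The function $\sigma_{j,l}*a$ is supported in a ball of radius $O(2^l)$ containing $Q$. By \eqref{A1}, the $L^{t_1}$ norm of $w$ on that ball is $\lesssim2^{ld/t_1}w_Q$. Note that $d/t_1=d-1-d/u$. H\"older's inequality, Lemma~\ref{atom} with $g=\Omega_j$, and \eqref{PX} give
\[
\|w\,\sigma_{j,l}*a\|_{d'}\lesssim b_j2^{-\vartheta|j-l|/2}X .
\]
The support of $\sigma_{j,l}*a$ lies in the set of points whose distance to the center of $Q$ is between $2^{l-1}-\sqrt d$ and $2^{l+1}+\sqrt d$. These sets do not depend on $j$, and they have bounded overlap for $l\ge0$. Hence
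\[
\Big\|w\sum_{l\ge0}\sum_j|\sigma_{j,l}*a|\Big\|_{d'}^{d'}\lesssim X^{d'}\sum_{l\ge0}\Big(\sum_jb_j2^{-\vartheta|j-l|/2}\Big)^{d'}\lesssim X^{d'} .
\]
This is the step that uses the second Besov index $d'$.

\emph{Small scales.} Let $R=2^l<1$, and tile $\R^d$ by dyadic cubes $I$ of side $R$. Only those with $7I\cap\overline Q\ne\emptyset$ contribute, and these lie in $9Q$.

Let $\chi_I$ be a standard cutoff that equals $1$ on $5I$ and is supported in $7I$. Put $a_I=(a-\av a_{1,7I})\chi_I$. Since $\sigma_{j,l}$ has mean zero, $\sigma_{j,l}*a=\sigma_{j,l}*a_I$ on $I$. By the Poincar\'e inequality,
\[
\|\nabla a_I\|\lesssim x_I+\epsilon_IR^{d-1},\qquad x_I=\mathcal H^{d-1}(\partial E\cap Q^\circ\cap7I),
\]
where $\epsilon_I=1$ if $7I$ meets $\partial Q$, and $\epsilon_I=0$ otherwise.

Apply Lemma~\ref{atom} to $a_I(R\,\cdot)$, with the radius in that lemma equal to $1$. Writing $w_I=\inf_{7I}w$ and using \eqref{A1} as before, we obtain
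\begin{equation}\label{local}
\|w\,\sigma_{j,l}*a\|_{L^{d'}(I)}\lesssim b_j2^{-\vartheta j/2}\Big[(w_Ix_I)^{1-\vartheta}(w_IR^{d-1})^\vartheta+\epsilon_Iw_IR^{d-1}\Big].
\end{equation}

Let $\nu$ be the measure $w^{d'}dx$. Then $(w_IR^{d-1})^{d'}\le\nu(I)$ and $\sum_Iw_Ix_I\lesssim X$. For measurable $F\subset9Q$, H\"older's inequality, \eqref{A1} and \eqref{PX} give
\[
\nu(F)\lesssim|F|^{d'/u}X^{d'} .
\]
We apply this to each $I$, and also to the union of the cubes with $\epsilon_I=1$, which has measure $O(R)$. Since $d'(1-\vartheta)\ge1$, the sum over $I$ of the $d'$-th powers of the brackets in \eqref{local} is bounded by a constant times
\[
X^{d'(1-\vartheta)}\max_I\nu(I)^\vartheta+\nu\Big(\bigcup_{\epsilon_I=1}I\Big)\lesssim R^cX^{d'} .
\]
Thus $\|w\,\sigma_{j,l}*a\|_{d'}\lesssim b_j2^{-\vartheta j/2}2^{cl}X$. This is summable over $j\ge0$ and $l<0$, and \eqref{goal} follows.
\end{proof}

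\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{corL1}]
Since $\frac{d-1}{(d')'}=\frac{d-1}d<1$, we can choose $r>d'$ with $\frac{d-1}{r'}<1$. By \eqref{bern},
\[
\sum_j2^{-j}\|\Omega_j\|_r\lesssim\|\Omega\| .
\]
The case $p=1$ now follows from Proposition~\ref{suff}.

For $p>1$, let $V_j=\nabla_{\Sp}\Delta_{\Sp}^{-1}\Omega_j$ and $U=\sum_j|V_j|$. Then $\|U\|_{d'}\lesssim\|\Omega\|$ by \eqref{GVW}. By \eqref{decomp}, $|T_\Omega f|$ is at most the convolution of $|\nabla f|$ with $U(y')|y|^{1-d}$. This kernel has $L^{d',\infty}(\R^d)$ norm comparable to $\|U\|_{d'}$, and the weak Young inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corLk}]
Suppose that $\frac1\rho\ge\frac1\kappa-\frac1{d-1}$ and $\Omega\in L^\kappa$. By \eqref{bern}, $\|\Omega_j\|_\rho\lesssim2^j$, and for each $r<\rho$ we have $\|\Omega_j\|_r\lesssim2^{(1-c)j}$ for some $c>0$. So Theorem~\ref{thmp} or Theorem~\ref{thm1} applies.

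If the condition fails, choose $r<\rho$ and $\varepsilon>0$ with $(d-1)(\frac1\kappa-\frac1r)>1+\varepsilon$. By \eqref{bern} and the uniform boundedness principle, some mean-zero $\Omega\in L^\kappa$ lies outside $B^{-1-\varepsilon}_{r,\infty}$. This kernel violates condition (2) of both theorems.
\end{proof}

\section{Operators in the plane}\label{plane}

For $d=2$ the target space at the endpoint is $L^2$, and the norm can be computed. Related computations with quadratic forms appear in Maz'ya's work \cite{Maz}.

\begin{proof}[Proof of Theorem~\ref{thmplane}]
The condition $m\in L^2(\mathbb S^1)$ is the same as $\Omega\in B^{-1}_{2,2}$. It is necessary by Theorem~\ref{thm1}, so we may assume it. Summing over the pieces $\Omega_j$ gives $\widehat{T_\Omega f}=m\hat f$, and so
\[
\|T_\Omega f\|_2^2=c\int_{\mathbb S^1}|m(\xi)|^2J_f(\xi)\,d\xi,\qquad J_f(\xi)=\int_0^\infty|\hat f(\tau\xi)|^2\,\tau\,d\tau .
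\]

Assume \eqref{logpot}, and let $f$ be real. The directional derivative $\partial_\xi f$ has integral zero, and $\int_0^\infty(\cos(\tau z)-\mathbf 1_{(0,1)}(\tau))\,d\tau/\tau$ differs from $-\log|z|$ by a constant. Hence
\[
J_f(\xi)=\iint\Big(\log\frac1{|x-y|}+\log\frac1{|(x-y)'\cdot\xi|}\Big)\,\partial_\xi f(x)\,\partial_\xi f(y)\,dx\,dy .
\]
The first logarithm contributes
\[
c\int_{\R^2}\frac{|\eta\cdot\xi|^2}{|\eta|^2}|\hat f(\eta)|^2\,d\eta\lesssim\|f\|_2^2\lesssim\|\nabla f\|_1^2 .
\]
For the second, bound $|\partial_\xi f|$ by $|\nabla f|$ and integrate against $|m(\xi)|^2d\xi$ first. By \eqref{logpot} the result is $\lesssim\|\nabla f\|_1^2$.

Conversely, assume the inequality. Let $f$ be the indicator function of a unit square with a side parallel to $e$. Mollification and Fatou's lemma give $\int|m|^2J_f\lesssim1$, uniformly in $e$. For $|\xi\cdot e|\le\frac12$, the product formula for $\hat f$ shows that
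\[
J_f(\xi)\gtrsim\int_0^{1/|\xi\cdot e|}\sin^2\Big(\frac{\tau\,\xi\cdot e^\perp}2\Big)\frac{d\tau}\tau\gtrsim\log\frac1{|\xi\cdot e|}.
\]
Together with $m\in L^2$, this proves \eqref{logpot}.
\end{proof}

There are functions $m\in L^2(\mathbb S^1)$ of mean zero for which \eqref{logpot} fails. So, at least in the plane, the sufficient condition $r>d'$ in the last assertion of Theorem~\ref{thm1} cannot be relaxed to $r=d'$.

\end{document}
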